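\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\mcl}{mcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tS}{S}
\newcommand{\Ls}{\equiv^{\mathrm{Ls}}}
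\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NSOP}{\textup{NSOP}$_1$}
\newcommand{\imp}[2]{\smallskip\noindent(#1) $\Longrightarrow$ (#2).}

\title{Lovely pairs of models: the non simple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the construction of the compact abstract theory $T^\fP$ of lovely pairs from thick simple theories to all thick NSOP$_1$ theories, and in particular to all first order NSOP$_1$ theories. The saturated models of $T^\fP$ are the lovely pairs of $T$. It is again thick and NSOP$_1$, and we compute its Kim-independence from that of $T$. For first order $T$, NSOP$_1$ is also necessary for a construction of this kind.
\end{abstract}

\maketitle

\section*{Introduction}

Poizat \cite{Poi} introduced beautiful pairs of models of a stable theory. Ben-Yaacov, Pillay and Vassiliev \cite{BPV} found their counterpart for simple theories, the lovely pairs. Saturated models of the first order theory of these pairs need not be lovely. Ben-Yaacov removed this defect by passing to positive logic, that is, to \emph{compact abstract theories}, or \emph{cats}:

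\begin{fct}[\cite{Ben}]\label{fct:ben}
Let $T$ be a thick simple cat. There is a thick simple cat $T^\fP$ whose $\kappa$-saturated models, for $\kappa>|T|$, are the $\kappa$-lovely pairs of $T$. Independence in $T^\fP$ is independence in $T$ of the corresponding Morley sequences over $P$.
\end{fct}

Much of simplicity theory has since been extended to \NSOP{} theories, with Kim-independence over models in the place of non-forking. This is due to Kaplan, Ramsey and Shelah \cite{KR,KRS,KRtr} for first order theories, and to Dobrowolski and Kamsma \cite{DK} for thick cats. Non-simple examples include $\omega$-free PAC fields, infinite dimensional vector spaces with a generic bilinear form, generic functions, and existentially closed exponential fields.

Pairs have also been generalised, but in other directions. There are lovely pairs of geometric structures \cite{BV}, which preserve \NSOP{} among many other properties \cite{Kim}. There are lovely pairs for an abstract independence relation \cite{For}, and beautiful pairs built from definable types \cite{CHY}. These constructions use a pregeometry, base monotonicity, or definability of types over $P$, none of which is available for Kim-independence. We know of no earlier extension of Fact~\ref{fct:ben} to \NSOP{} theories, even first order ones.

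The purpose of this article is to give one. We prove that \emph{for every thick \NSOP{} cat $T$ there is a thick \NSOP{} cat $T^\fP$ whose $\kappa$-saturated models are exactly the $\kappa$-lovely pairs of $T$} (Theorems~\ref{thm:main} and~\ref{thm:nsop}). The existence axiom for forking is not assumed. We characterise Kim-independence over models of $T^\fP$ in terms of $T$ (Theorem~\ref{thm:ind}). It follows that all lovely pairs of a complete first order \NSOP{} theory are elementarily equivalent (Corollary~\ref{cor:ee}). When $T$ is simple we recover the pairs and the cat of Fact~\ref{fct:ben}. Finally, for a first order theory with SOP$_1$, types of pairs cannot be described by Morley sequences in this way (Proposition~\ref{prp:sharp}).

The plan is that of \cite{Ben}: we form a category of pairs and free embeddings, describe its types by classes of Morley sequences, and use the same language as there. The proofs in \cite{Ben}, however, depend on base monotonicity and on canonical bases. In an \NSOP{} theory the former holds only if the theory is simple, so even amalgamation of pairs needs a new argument. It comes from an independence theorem in which the solution is independent over two larger bases at once (Proposition~\ref{prp:two}). In place of canonical bases we use the set of formulas that are consistent along an indiscernible sequence.

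\bigskip

We recall what we need about cats; see \cite{Bpos,Bthick} and \cite[Section~2]{DK}. We work in a universal domain $U$ of a positive theory $T$ with the joint embedding property. (Without this property, treat each completion separately.) We enlarge $U$ when necessary, so that all sets under consideration are small. A \emph{formula} is positive existential, a \emph{model} is an existentially closed (e.c.) model, and tuples may be infinite. Partial types are closed under existential quantification. They define the closed sets of the type spaces $\tS_\alpha(T)$.

The cat $T$ is \emph{thick} if indiscernibility of sequences is type-definable, \emph{semi-Hausdorff} if equality of types is type-definable, and \emph{Hausdorff} if its type spaces are Hausdorff. First order theories have all three properties.

We write $d_A(a,b)\le n$ if $a$ and $b$ are joined by $n$ steps, each along an $A$-indiscernible sequence, and $a\Ls_A b$ if this holds for some $n$. In a thick cat, $d_z(x,y)\le n$ is type-definable. Moreover, if $a\Ls_A b$, then for every $c$ there is $d$ with $ac\Ls_A bd$, and every set $A$ lies in a model $N$ such that $\equiv_N$ implies $\Ls_A$.

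We write $\bar a$ for a sequence $(a_i)_{i<\omega}$, and $\bar a\bar b$ for $(a_ib_i)_{i<\omega}$. A partial type $\Sigma(x,y)$ is \emph{consistent along} $\bar a$ if $\bigcup_i\Sigma(x,a_i)$ is consistent.

\begin{fct}[Extraction]\label{fct:ext}
From a sufficiently long sequence one can extract an $A$-indiscernible sequence, each finite part of which has the type over $A$ of an increasing tuple from the original one. Hence, for every $\bar a$, there is an $A$-indiscernible sequence satisfying each formula over $A$ that holds of all increasing tuples from $\bar a$.
\end{fct}

We shall use two consequences repeatedly. First, if a partial type over $A$ is consistent along an $A$-indiscernible sequence $\bar a$, this is witnessed by some $c$ such that $\bar a$ is $Ac$-indiscernible. In particular $\bar a$ is indiscernible over a model containing $A$. Second, if some restrictions of a sequence to sets of coordinates are indiscernible, we can make the whole sequence indiscernible without changing the types of these restrictions.

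A cat has \emph{SOP$_1$} if there are formulas $\varphi(x,y)$ and $\psi(y,y')$ and tuples $(a_\eta:\eta\in2^{<\omega})$ such that:
\begin{enumerate}
\item $\varphi$ is consistent along every branch;
\item $\psi(y,y')\wedge\varphi(x,y)\wedge\varphi(x,y')$ is inconsistent;
\item $\psi(a_{\eta1},a_\nu)$ holds whenever $\nu$ extends $\eta0$.
\end{enumerate}
Otherwise it is \NSOP. We write $a\ind_M b$ for Kim-independence over a model $M$. We use it only through the following properties.

\begin{fct}[{\cite[Sections 2, 4, 6--9]{DK}}]\label{fct:DK}
Let $T$ be thick and \NSOP. Kim-independence over models is invariant, monotone, symmetric and of finite character. Adding the base to either side does not affect it. Moreover:
\begin{enumerate}
\item If $\tp(a/Mb)$ does not divide over $M$, then $a\ind_M b$. This applies in particular when $\tp(a/Mb)$ is finitely satisfiable in $M$.
\item Extension: if $a\ind_M b$, then for every $c$ there is $a'\Ls_{Mb}a$ with $a'\ind_M bc$.
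\item Transitivity: if $M\subseteq N$, $a\ind_M N$ and $a\ind_N b$, then $a\ind_M Nb$.
\item Local character: if $a$ is finite, $\kappa>|T|$ is regular, and $(M_i)_{i<\kappa}$ is a continuous chain of models of size $<\kappa$, then $a\ind_{M_i}\bigcup_jM_j$ for some $i$.
\item Strong independence theorem: if $b\ind_M c$, $a_1\ind_M b$, $a_2\ind_M c$ and $a_1\Ls_M a_2$, there is $a$ with $a\Ls_{Mb}a_1$, $a\Ls_{Mc}a_2$, $a\ind_M bc$ and $b\ind_M ac$.
\item Parallel sequences: if $\bar a\bar b$ is indiscernible and $a_i\equiv_{a_{<i}b_{<i}}b_i$ for all $i$, then the same formulas are consistent along $\bar a$ and along $\bar b$.
\end{enumerate}
\end{fct}

\section{Independence over two bases}

\begin{conv}
Until Section~\ref{sec:sharp}, $T$ is a thick \NSOP{} cat. A \emph{Morley sequence over} a model $M$ is an $M$-indiscernible sequence such that $a_i\ind_M a_{<i}$ for all $i$. By finite character, such a sequence can be stretched to any length.
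\end{conv}

The first order case of the next lemma is due to Kaplan and Ramsey \cite{KR,KRtr}, and we follow their arguments.

\begin{lem}\label{lem:kim}
Let $\bar a$ be a Morley sequence over $M$, and $\Sigma(x,y)$ a partial type over $M$. Then $\Sigma$ is consistent along $\bar a$ if and only if $\Sigma(c,a_0)$ holds for some $c\ind_M a_0$.

In particular, $c\ind_M a_0$ if and only if $\tp(c,a_0/M)$ is consistent along $\bar a$.
\end{lem}
\begin{proof}
Given $c\ind_M a_0$, choose $c_i$ with $c_ia_i\Ls_M ca_0$. By induction on $n$, the independence theorem gives $d_n\Ls_M c$ such that $d_n\ind_M a_{\le n}$ and $d_na_i\equiv_M ca_0$ for $i\le n$. Now apply compactness.

For the converse it is enough to show that $c\ind_M a_0$ whenever $\bar a$ is $Mc$-indiscernible. We may assume that $c$ is finite. Stretch the sequence to length $\kappa=(|T|+|M|+|a_0|)^+$, keeping it $Mc$-indiscernible. Using extension, construct tuples $a_i'$ and a continuous chain of models $M_i\supseteq Ma'_{<i}$ of size $<\kappa$, such that $a'_{\le i}\equiv_M a_{\le i}$ and $a_i'\ind_M M_i$. After an automorphism, $a_i'=a_i$ for all $i$. By local character $c\ind_{M_i}a_i$ for some $i$. Symmetry and transitivity give $a_i\ind_M c$, and so $a_0\ind_M c$.
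\end{proof}

The following substitute for coheirs does not require $T$ to be Hausdorff.

\begin{dfn}
Let $X$ be a non-empty set of tuples of a given length. A tuple $c$ is a \emph{limit of $X$ over $A$} if it satisfies every formula over $A$ that holds of all members of $X$.
\end{dfn}

\begin{lem}\label{lem:lim}
\begin{enumerate}
\item Every tuple $c$ is a limit of $M^{|c|}$ over $M$, for any model $M$.
\end{enumerate}
Now let $X$ consist of tuples from $A$, and let $c$ be a limit of $X$ over $A$.
\begin{enumerate}\setcounter{enumi}{1}
\item For every $B\supseteq A$, some $c'\equiv_A c$ is a limit of $X$ over $B$.
\item If $X$ consists of tuples from $A_0\subseteq A$, then $\tp(c/A)$ does not divide over $A_0$.
\item If $A$ is a model, there is a Morley sequence $(c^j)_{j<\omega}$ over $A$ such that $c^0=c$ and each $c^j$ is a limit of $X$ over $Ac^{<j}$.
\end{enumerate}
\end{lem}
\begin{proof}
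(i) If a formula over $M$ fails for $c$, it contradicts some formula of $\tp(c/M)$. The latter is realised in $M$.

(ii) Suppose that $\theta(x,e)$ holds on $X$, where $e\in B$. The partial type $\exists z\,[\theta(x,z)\wedge z\models\tp(e/A)]$ is over $A$ and holds on $X$, so it holds of $c$. Thus $\theta(x,e)$ is consistent with $\tp(c/A)$. Conclude by compactness.

(iii) Let $\bar e$ be $A_0$-indiscernible, with $e_0$ enumerating $A$. By (ii) we may move $c$ over $A$ so that it is a limit of $X$ over $\bar e$. The partial type ``$\bar e$ is $A_0x$-indiscernible'' holds on $X$, hence of $c$.

(iv) Use (ii) to build a long sequence of realisations of $\tp(c/A)$, each a limit of $X$ over $A$ and its predecessors. Extract an $A$-indiscernible sequence, move its first term to $c$, and apply (iii).
\end{proof}

In particular, every type over a model has a Morley sequence.

\begin{lem}\label{lem:base}
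\begin{enumerate}
\item For every tuple $a$ and model $P$ there is a model $Q\subseteq P$ with $|Q|\le|a|+|T|$ and $a\ind_Q P$.
\item Every $B$-indiscernible sequence $\bar a$ is a Morley sequence over some model $N\supseteq B$ with $|N|\le|B|+|a_0|+|T|$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take $(a^j)$ as in Lemma~\ref{lem:lim}(iv), for $X=P^{|a|}$. By L\"owenheim--Skolem there is a model $Q\subseteq P$ of the right size such that every formula over $Qa^{<\omega}$ which fails somewhere in $P$ fails somewhere in $Q$. Then $a^j$ is a limit of $Q^{|a|}$ over $Qa^{<j}$. So $(a^j)$ is a $P$-indiscernible Morley sequence over $Q$, and Lemma~\ref{lem:kim} applies.

(ii) Construct a chain of models $N_k\supseteq B$ of this size, over each of which $\bar a$ is indiscernible. Arrange that $N_{k+1}$ contains a tuple $e_k$ for which $\bar a^\frown e_k$ is $N_k$-indiscernible. Let $N=\bigcup_kN_k$. Each formula of $\tp(a_n/Na_{<n})$ is realised by some $e_k\in N$, so $a_n\ind_N a_{<n}$.
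\end{proof}

The next lemma is our replacement for base monotonicity. After a suitable extension of the type of $a$, independence over the smaller base does force independence over the larger one.

\begin{lem}\label{lem:force}
Let $M\subseteq N$ be models, let $a\ind_M N$, and let $c$ be any tuple. There are $B\supseteq N$ and $a^*\Ls_N a$ such that $a^*\ind_M B$, $c\ind_N B$, and
\begin{equation}\label{eq:force}
a'\equiv_B a^*\ \text{ and }\ a'\ind_M Bc\quad\Longrightarrow\quad a'\ind_N c .
\end{equation}
\end{lem}
\begin{proof}
Choose a model $N^+\supseteq N$ such that $\equiv_{N^+}$ implies $\Ls_N$. By extension we may take $c\ind_N N^+$, and then find $a^0\Ls_N a$ with $a^0\ind_M N^+$. Let $\lambda=(2^{|T|+|N|+|a|+|c|})^+$. Take a Morley sequence $(c_j)_{j<\lambda}$ over $N^+$ in $\tp(c/N^+)$, and put $B_j=N^+c_{<j}$. By transitivity $c_j\ind_N B_j$. In particular the sequence is also Morley over $N$.

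We try to construct an increasing chain of complete types $q_j$ over $B_j$, whose realisations are independent from $B_j$ over $M$. Start with $q_0=\tp(a^0/N^+)$, and take unions at limits. Given $q_j$, look for $a'\models q_j$ such that $a'\ind_M B_jc_j$ holds and $a'\ind_N c_j$ fails. If there is one, set $q_{j+1}=\tp(a'/B_{j+1})$.

Suppose that this succeeds for all $j<\lambda$, and let $a'$ realise $\bigcup_jq_j$. Infinitely many of the types $\tp(a',c_j/N)$ coincide. The corresponding $c_j$ form a Morley sequence over $N$, so $a'\ind_N c_j$ for these $j$ by Lemma~\ref{lem:kim}. This is a contradiction.

So the construction stops at some $j$. Let $\sigma$ be an automorphism fixing $N^+$ with $\sigma(c_j)=c$. Take $B=\sigma(B_j)$ and $a^*\models\sigma(q_j)$. Then \eqref{eq:force} holds because the construction stopped. Also $a^*\equiv_{N^+}a^0$, so $a^*\Ls_N a$.
\end{proof}

The closest precedent we know for the next result is the algebraically reasonable independence theorem of Kruckman and Ramsey \cite{KrR}. That theorem gives algebraic independence over the larger bases.

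\begin{prp}\label{prp:two}
Let $N_1,N_2\supseteq M$ be models with $N_1\ind_M N_2$. Assume that $a_1\Ls_M a_2$ and $a_k\ind_M N_k$ for $k=1,2$. Then for every $C$ there is $a$ such that
\[
a\equiv_{N_k}a_k\quad\text{and}\quad a\ind_{N_k}C\qquad(k=1,2).
\]
\end{prp}
\begin{proof}
We may assume that $C\supseteq N_1N_2$. Apply Lemma~\ref{lem:force} to $(M,N_1,a_1,C)$ to get $B_1$ and $a_1^*$. Then apply it to $(M,N_2,a_2,CB_1)$ to get $B_2$ and $a_2^*$. Using transitivity twice:
\begin{align*}
N_2\ind_M N_1,\quad N_2\ind_{N_1}B_1&\quad\Longrightarrow\quad N_2\ind_M B_1,\\
B_1\ind_M N_2,\quad B_1\ind_{N_2}B_2&\quad\Longrightarrow\quad B_1\ind_M B_2.
\end{align*}
We also have $a_1^*\Ls_M a_2^*$ and $a_k^*\ind_M B_k$. The independence theorem and extension give $a$ with $a\equiv_{B_k}a_k^*$ for both $k$ and $a\ind_M B_1B_2C$. By \eqref{eq:force}, $a\ind_{N_1}C$ and $a\ind_{N_2}CB_1$.
\end{proof}

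For first order theories the following is one of the lifting lemmas of \cite[Section~6]{KRtr}. We need it for cats, and deduce it from Lemma~\ref{lem:force}.

\begin{prp}\label{prp:lift}
Let $M\subseteq N$ be models with $a\ind_M N$, and let $\bar a$ be a Morley sequence over $M$ with $a_0=a$. Then $\bar a$ is a Morley sequence over some $N'\equiv_{Ma}N$.
\end{prp}
\begin{proof}
We first find, for each $n$, a model $N_n\Ls_M N$ such that $N_n\ind_M a_{\le n}$ and
\begin{equation}\label{eq:lift}
a_iN_n\equiv_M aN,\qquad a_i\ind_{N_n}a_{<i}\qquad(i\le n).
\end{equation}
Take $N_0=N$. Given $N_n$, write $b=a_{\le n}$ and $c=a_{n+1}$. Choose $N^*$ with $cN^*\Ls_M aN$, and then $b'$ with $b'N^*\Ls_M bN_n$. Lemma~\ref{lem:force}, applied to $(M,N^*,b',c)$, gives $B^*\supseteq N^*$ and $b^*$. By transitivity $c\ind_M B^*$.

Since $b^*N^*\Ls_M bN_n$, there is $B'$ with $bN_nB'\Ls_M b^*N^*B^*$. Then $B'\Ls_M B^*$ and $B'\ind_M b$. The strong independence theorem gives $B$ such that
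\[
B\Ls_{Mb}B',\qquad B\Ls_{Mc}B^*,\qquad B\ind_M bc,\qquad b\ind_M Bc.
\]
Let $N_{n+1}$ be the copy of $N^*$ in $B$. An automorphism over $Mc$ taking $B$ to $B^*$ takes $b$ to a realisation of $\tp(b^*/B^*)$. So \eqref{eq:force} yields $b\ind_{N_{n+1}}c$. The other requirements follow from $N_{n+1}\Ls_{Mb}N_n$ and $N_{n+1}\equiv_{Mc}N^*$.

Next, the condition ``$xY\equiv_M aN$ and $z\ind_Y x$'' is type-definable in $x,Y,z$. Indeed, fix a Morley sequence $\bar e$ over $N$ with $e_0=a$. By Lemma~\ref{lem:kim}, the condition says that some $Yz$-indiscernible sequence $\bar x$ satisfies $x_0=x$ and $\bar xY\equiv_M\bar eN$.

Stretch $\bar a$ to a very long sequence. By compactness and finite character, a single model satisfies \eqref{eq:lift} for all of its terms. Extract a sequence indiscernible over this model, and move it back to $\bar a$ by an automorphism over $M$.
\end{proof}

\section{The category of $T$-pairs}

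\begin{dfn}
\begin{enumerate}
\item A \emph{pair} $(A,P)$ consists of a set $A\subseteq U$ and a model $P\subseteq A$.
\item A \emph{free embedding} $f:(A,P)\to(B,Q)$ is a type-preserving map $A\to B$ such that $f(P)\subseteq Q$ and $f(A)\ind_{f(P)}Q$. We write $(A,P)\le(B,Q)$ when the inclusion is free.
\end{enumerate}
\end{dfn}

By transitivity, pairs and free embeddings form a category $\fP$. By finite character, the union of a $\le$-chain is a free extension of each of its members.

\begin{prp}\label{prp:ap}
$\fP$ has the amalgamation property.
\end{prp}
\begin{proof}
Let $(A,M)\le(B_k,N_k)$ for $k=1,2$. By extension we may replace $B_2$ with a copy of the same Lascar type over $M$, so that $N_1\ind_M N_2$. The resulting copies $A_k\subseteq B_k$ of $A$ satisfy $A_1\Ls_M A_2$.

Choose a model $N\supseteq N_1N_2$. Proposition~\ref{prp:two} gives $A'$ with $A'\equiv_{N_k}A_k$ and $A'\ind_{N_k}N$ for both $k$. By symmetry and extension there are $B_k'$ with $A'B_k'\equiv_{N_k}A_kB_k$ and $B_k'\ind_{N_k}N$. The pair $(B_1'B_2'N,N)$ is an amalgam.
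\end{proof}

We turn to types in $\fP$.

\begin{dfn}
\begin{enumerate}
\item The \emph{Morley class} $\mcl(a/P)$ is the set of types over $\varnothing$ of Morley sequences over $P$ in $\tp(a/P)$.
\item The \emph{class} $\cl(\bar a)$ of an indiscernible sequence is the set of formulas $\varphi(x,y)$, without parameters, that are consistent along $\bar a$. We write $\bar a\sim\bar b$ if $\cl(\bar a)=\cl(\bar b)$.
\end{enumerate}
\end{dfn}

The first notion is from \cite{Ben}. The second is modelled on the fundamental order of Lascar and Poizat \cite{LP}. Note that $\bar a\sim\bar b$ implies $a_0\equiv b_0$. It also implies that the same coordinates are constant along both sequences, since a coordinate $y_t$ is constant exactly when $x=y_t$ belongs to the class.

\begin{lem}\label{lem:inv}
If $P\subseteq Q$ are models and $a\ind_P Q$, then $\mcl(a/P)=\mcl(a/Q)$.
\end{lem}
\begin{proof}
The inclusion $\supseteq$ follows from transitivity, and $\subseteq$ is Proposition~\ref{prp:lift}.
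\end{proof}

\begin{thm}\label{thm:types}
Let $(A,P)$ and $(B,Q)$ be pairs, and let $a\in A$ and $b\in B$ be tuples of the same length. Let $\bar a$ and $\bar b$ be Morley sequences over $P$ and $Q$ starting with $a$ and $b$, respectively. The following are equivalent:
\begin{enumerate}
\item The two pairs embed freely in a third one, so that $a$ and $b$ have the same image.
\item $\mcl(a/P)=\mcl(b/Q)$.
\item $\mcl(a/P)\cap\mcl(b/Q)\ne\varnothing$.
\item $\bar a\sim\bar b$.
\end{enumerate}
\end{thm}
\begin{proof}
\imp{i}{ii} By Lemma~\ref{lem:inv}.

\imp{ii}{iii} Morley classes are non-empty, by Lemma~\ref{lem:lim}.

\imp{iii}{i} After moving $B$, a single sequence starting with $a=b$ is Morley over both $P$ and $Q$. By extraction there is a $PQ$-indiscernible sequence $\bar e$ having the same type as this one over $P$, and also over $Q$. Let $N\supseteq PQ$ be a model over which $\bar e$ is indiscernible. Lemma~\ref{lem:kim} gives $e_0\ind_P N$ and $e_0\ind_Q N$. By extension, find $A'$ and $B'$ such that
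\[
e_0A'\equiv_P aA,\quad A'\ind_P N,\qquad e_0B'\equiv_Q bB,\quad B'\ind_Q N.
\]
Both pairs embed freely in $(A'B'N,N)$, with $a$ and $b$ going to $e_0$.

\imp{iii}{iv} By Lemma~\ref{lem:kim}, all members of a Morley class have the same class.

\imp{iv}{ii} Call a set $D$ \emph{admissible} if $\tp(D,a)$ is consistent along $\bar a$. By (iv), this is the same as being consistent along $\bar b$. By extraction, $D$ is admissible if and only if some $D$-indiscernible copy of $\bar a$ starts with $a$, and likewise for $\bar b$. It follows that every admissible set lies in an admissible model. The empty set is admissible, and admissibility passes to unions of chains.

The usual chain construction therefore gives an admissible model $D$ with the following property: every formula over $Da$ that is realised in an admissible superset of $D$ is realised in $D$. For every admissible $D'\supseteq D$, the type $\tp(D'/Da)$ is then finitely satisfiable in $D$, and so $a\ind_D D'$.

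Take a $D$-indiscernible copy of $\bar a$ starting with $a$. By Lemma~\ref{lem:base}(ii), it is Morley over a model $D'\supseteq D$, which is necessarily admissible. Hence $\tp(\bar a)\in\mcl(a/D')=\mcl(a/D)$. In the same way $\tp(\bar b)\in\mcl(a/D)$. Since (iii) implies (ii), we get $\mcl(a/P)=\mcl(a/D)=\mcl(b/Q)$.
\end{proof}

Every indiscernible sequence is Morley over some model. So the Morley classes are exactly the $\sim$-classes in the space $\tS^{ind}_\alpha(T)$ of types of indiscernible sequences of $\alpha$-tuples.

\begin{ntn}
A \emph{lift} of a tuple $a$ of a pair $(A,P)$ is a sequence $\bar a$ with $\tp(\bar a)\in\mcl(a/P)$. Free embeddings do not change the set of lifts. A lift of $a$ restricts to a lift of each subtuple of $a$.
\end{ntn}

\begin{lem}\label{lem:extend}
If $\bar a\sim\bar b$ and $\bar a\bar c$ is indiscernible, there is $\bar d$ such that $\bar b\bar d$ is indiscernible and $\bar b\bar d\sim\bar a\bar c$. In particular, every lift of $a$ extends to a lift of $ac$.
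\end{lem}
\begin{proof}
Let $\bar a\bar c$ be Morley over $M$. By Theorem~\ref{thm:types} we may assume that $\bar b$ is a Morley sequence over $M$ in $\tp(a_0/M)$. Stretch it to a very long one. Inductively choose $b_i'$ and $d_i$ with
\[
b'_{\le i}\equiv_M b_{\le i},\qquad b_i'd_i\equiv_M a_0c_0,\qquad b_i'd_i\ind_M b'_{<i}d_{<i}.
\]
To do so, first use extension to get $b_i'\ind_M b'_{<i}d_{<i}$, and then use symmetry and extension to get $d_i$. Extraction gives a Morley sequence in $\tp(a_0c_0/M)$ whose first part has the type of $\bar b$.
\end{proof}

It remains to see that $\sim$ respects the topology. The following relation is adapted from the concurrently indiscernible sequences of \cite{Ben}.

\begin{ntn}
Let $r(\bar x,\bar y)$ be the partial type saying that $\bar x$ and $\bar y$ are indiscernible, and that $d_{x_{<k}y_{<k}}(x_k,y_k)\le2$ for all $k<\omega$.
\end{ntn}

\begin{lem}\label{lem:closed}
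For indiscernible sequences, $\bar a\sim\bar b$ if and only if $r(\bar u,\bar v)$ holds for some $\bar u\equiv\bar a$ and $\bar v\equiv\bar b$. Consequently, the $\sim$-saturation of a closed subset of $\tS^{ind}_\alpha(T)$ is closed. In particular every Morley class is closed.
\end{lem}
\begin{proof}
Suppose that $r(\bar u,\bar v)$ holds. Since $r$ passes to subsequences, we may assume by extraction that $\bar u\bar v$ is indiscernible. Then $\bar u\sim\bar v$ by Fact~\ref{fct:DK}(vi).

Conversely, let $\bar a\sim\bar b$. We construct tuples $u_k,v_k,u_k',v_k'$. Writing $D_k=u_{<k}v_{<k}$ and $D_k'=u'_{<k}v'_{<k}$, we require that $(a_iD_k)_{i<\omega}$ and $(b_iD_k')_{i<\omega}$ be indiscernible and $\sim$-equivalent.

At stage $k$, choose $u_k$ such that $u_k{}^\frown\bar a$ is $D_k$-indiscernible. Then $(a_iD_ku_k)_i$ is indiscernible. By Lemma~\ref{lem:extend} it is equivalent to a sequence extending $(b_iD_k')_i$. The new coordinates must be constant; call their value $u_k'$. Next choose $v_k'$ such that $v_k'{}^\frown\bar b$ is $D_k'u_k'$-indiscernible, and obtain $v_k$ from it in the same way.

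By induction $u_{<k}{}^\frown\bar a\equiv\bar a$ and $v'_{<k}{}^\frown\bar b\equiv\bar b$ for all $k$. Also $a_0D_k\equiv b_0D_k'$. Hence $\bar u\equiv\bar a$ and $\bar v\equiv\bar v'\equiv\bar b$. We have $d_{D_k}(u_k,a_0)\le1$. From $d_{D_k'}(v_k',b_0)\le1$ we also get $d_{D_k}(v_k,a_0)\le1$. So $r(\bar u,\bar v)$ holds.

Finally, the saturation of the closed set defined by $\rho$ is defined by $\exists\bar y\,[r(\bar x,\bar y)\wedge\rho(\bar y)]$.
\end{proof}

\section{Lovely pairs}

\begin{dfn}\label{dfn:lovely}
Let $\kappa>|T|$. A pair $(V,P)$ is \emph{$\kappa$-lovely} if the following hold for every $(A,Q)\le(V,P)$ with $|A|<\kappa$:
\begin{enumerate}
\item For every tuple $b$ of length $<\kappa$ there is $b'\equiv_A b$ in $V$ with $Ab'\ind_Q P$.
\item For every model $N\supseteq Q$ with $|N|<\kappa$ and $A\ind_Q N$, there is $N'\equiv_A N$ contained in $P$ with $A\ind_{N'}P$.
\end{enumerate}
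It is \emph{lovely} if it is $|T|^+$-lovely.
\end{dfn}

These are the analogues of the two axioms of \cite{BPV}. The last clause of (ii) is automatic when $T$ is simple, by base monotonicity, but not in general (Example~\ref{exm:f}). By Lemma~\ref{lem:base}(i), every subset of $V$ of size $<\kappa$ lies in some such $A$. In particular $V$ is a $\kappa$-saturated model of $T$.

\begin{prp}\label{prp:lovely}
For a pair $(V,P)$ and $\kappa>|T|$, the following are equivalent:
\begin{enumerate}
\item $(V,P)$ is $\kappa$-lovely.
\item If $(A,Q)\le(V,P)$ and $(A,Q)\le(B,N)$, where $|B|<\kappa$, then $(B,N)$ embeds freely in $(V,P)$ over $A$.
\item Every element of $V$ with a constant lift lies in $P$. Moreover, for tuples of length $<\kappa$: if $\bar a$ is a lift of $a\in V$ and $\bar a\bar b$ is indiscernible, then $\bar a\bar b$ is a lift of $ab$ for some $b\in V$.
\end{enumerate}
\end{prp}
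\begin{proof}
\imp{i}{ii} By the second axiom we may assume that $(AN,N)\le(V,P)$. Then apply the first axiom to $B$.

\imp{ii}{i} Apply (ii) to the extensions $(Ab,Q)$ and $(AN,N)$ of $(A,Q)$.

\imp{ii}{iii} Suppose that $e$ has a constant lift. Take $(Qe,Q)\le(V,P)$ of size $<\kappa$. Morley sequences in $\tp(e/Q)$ are constant, so $e\ind_Q e$. By extension, $e\ind_Q N$ for any model $N\supseteq Qe$. Taking $|N|<\kappa$ and embedding $(N,N)$ over $Qe$, we get $e\in P$.

Now let $a$ and $\bar a\bar b$ be as in the statement. Lemma~\ref{lem:base} gives $(Qa,Q)\le(V,P)$ and a model $N$ over which $\bar a\bar b$ is Morley, both of size $<\kappa$. By Theorem~\ref{thm:types}, the pairs $(Qa,Q)$ and $(Na_0b_0,N)$ have a common free extension in which $a=a_0$. By monotonicity we may take it of size $<\kappa$. Embed it freely in $(V,P)$ over $Qa$, and let $b$ be the image of $b_0$.

\imp{iii}{ii} Let $\bar B$ be a Morley sequence over $N$ in $\tp(B/N)$. Its restriction to $A$ is a lift of $A$ in $(V,P)$. So $\bar B$ is a lift of some $B'\subseteq V$ with $B'\equiv_A B$. The copy $N'$ of $N$ in $B'$ has a constant lift, so $N'\subseteq P$.

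The type $\tp(P,B')$ is consistent along every lift of $B'$, hence along $\bar B$. Up to an automorphism, $\bar B$ is a Morley sequence over $N'$ starting with $B'$. Since $N'\subseteq B'$, Lemma~\ref{lem:kim} gives $P\ind_{N'}B'$.
\end{proof}

\begin{cor}\label{cor:exist}
For every $\kappa>|T|$, every pair embeds freely in a $\kappa$-lovely pair.
\end{cor}
\begin{proof}
Build a $\le$-chain of length $\kappa^+$. At each step use Proposition~\ref{prp:ap} to solve all instances of Proposition~\ref{prp:lovely}(ii) over the previous pair. A free subpair of the union, of size $<\kappa$, is a free subpair of some member of the chain, by monotonicity.
\end{proof}

\begin{cor}\label{cor:ee}
Any two lovely pairs of $T$ are elementarily equivalent in the language of $T$ expanded by $P$. Two tuples of lovely pairs which satisfy the same formulas $\exists x\in P\,\varphi(x,y)$ satisfy the same first order formulas of this language.
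\end{cor}
\begin{proof}
By Lemma~\ref{lem:extend} and Proposition~\ref{prp:lovely}(iii), the correspondence between finite tuples with the same lifts is a back-and-forth system. It preserves $P$ and the formulas of $T$.

It remains to see that if $\bar a$ is a lift of $a$, then $\varphi\in\cl(\bar a)$ if and only if $\varphi(x,a)$ is realised in $P$. Right to left is clear. For the other direction, choose $e$ such that $\varphi(e,a_0)$ holds and $(a_ie)_i$ is indiscernible, and apply Proposition~\ref{prp:lovely}(iii).
\end{proof}

We now introduce the language, which is that of \cite{Ben}.

\begin{dfn}
For each formula $\psi(x_0,\dots,x_{k-1})$ of $T$, where the $x_i$ are $n$-tuples, the language $\cL^\fP$ has an $n$-ary predicate $R_\psi$. In a pair, $R_\psi(a)$ holds if some lift of $a$ satisfies $\psi$.
\end{dfn}

Thus $|\cL^\fP|=|T|$, and a formula $\varphi(x)$ of $T$ is expressed by $R_{\varphi(x_0)}$. In a lovely pair $R_{x_0=x_1}$ defines $P$.

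\begin{lem}\label{lem:trans}
\begin{enumerate}
\item Let $\rho(\bar x)$ be a partial type of $T$, closed under conjunction. A tuple $a$ of a pair has a lift satisfying $\rho$ if and only if $R_\psi(a)$ holds for all $\psi\in\rho$. Here each $R_\psi$ is applied to the relevant finite subtuple of $a$.
\item For every positive existential $\cL^\fP$-formula $\phi(x)$ there is a partial type $\tilde\phi(\bar x)$ of $T$, implying that $\bar x$ is indiscernible, with the following property. For every tuple $a$ of a lovely pair and every lift $\bar a$ of $a$, we have $\phi(a)\Longleftrightarrow\tilde\phi(\bar a)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Lifts of subtuples extend to lifts of $a$, and the lifts of $a$ form a closed set. Apply compactness.

(ii) We argue by induction on $\phi$, always adding the condition that $\bar x$ is indiscernible. For $R_\psi$ take $\exists\bar y\,[r(\bar x,\bar y)\wedge\psi(\bar y)]$, which works by Lemma~\ref{lem:closed}. Equality, changes of variables, conjunctions and disjunctions are immediate. For $\exists y\,\phi(x,y)$ take $\exists\bar y\,\tilde\phi(\bar x,\bar y)$. One implication is Lemma~\ref{lem:extend}, and the other is Proposition~\ref{prp:lovely}(iii).
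\end{proof}

Applying (ii) to sentences, we see that all lovely pairs have the same negative universal $\cL^\fP$-theory. We call it $T^\fP$. As the negative universal theory of a single structure, it has the joint embedding property.

\begin{thm}\label{thm:main}
Let $T$ be a thick \NSOP{} cat.
\begin{enumerate}
\item For every $\kappa>|T|$, the $\kappa$-saturated e.c.\ models of $T^\fP$ are exactly the $\kappa$-lovely pairs of $T$.
\item In these models every formula is equivalent to a set of atomic formulas. Two tuples have the same type if and only if they have the same lifts. The resulting map $\Fd:\tS_\alpha^{ind}(T)\to\tS_\alpha(T^\fP)$ is continuous, closed and onto.
\item $T^\fP$ is thick. It is semi-Hausdorff if $T$ is, and Hausdorff if $T$ is.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(V,P)$ be $\kappa$-lovely. Let $\Phi(x,a)$ be a set of formulas that is finitely realised in $V$, with $|x|,|a|<\kappa$. Fix a lift $\bar a$ of $a$. By Lemmas~\ref{lem:extend} and~\ref{lem:trans}(ii), the union of the types $\tilde\phi(\bar x,\bar a)$, for $\phi\in\Phi$, is consistent with the indiscernibility of $\bar x\bar a$. So $\Phi$ is realised in $V$, by Proposition~\ref{prp:lovely}(iii).

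Suppose that $b\in V$ satisfies all the atomic formulas true of $a$. Lemma~\ref{lem:trans}(i), with $\rho=\tp(\bar a)$, shows that $\bar a$ is a lift of $b$. Hence $a$ and $b$ satisfy exactly the same formulas. So if $\phi(a)$ fails for a finite $a$, then $\tp(a)\cup\{\phi\}$ is not realised in $V$. Some finite part of it is then not realised, and this is an axiom of $T^\fP$. Thus $V$ is an e.c.\ model of $T^\fP$, and we have seen that it is $\kappa$-saturated.

Conversely, let $W$ be a $\kappa$-saturated e.c.\ model of $T^\fP$. Its positive diagram is finitely realised in every lovely pair. So $W$ maps homomorphically to a $(|W|+\kappa)^+$-lovely pair $(V,P)$. As $W$ is e.c., this map preserves and reflects all formulas, and we view it as an inclusion.

Every formula of $T$ over $W$ that is realised in $P$ is then realised in $W\cap P$. Therefore $W\cap P$ is a model of $T$, and $(W,W\cap P)\le(V,P)$. In particular, the $\cL^\fP$-structure of this pair is the given structure on $W$. Condition (iii) of Proposition~\ref{prp:lovely} passes from $V$ to $W$, because the type over $a\in W$ of a witness $b\in V$ is realised in $W$ by saturation. This proves (i).

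For (ii), a formula $\phi$ is equivalent to $\{R_\psi:\psi\in\tilde\phi\}$, by Lemma~\ref{lem:trans}. The statement about types was shown above. The map $\Fd$ is onto because lifts exist. It is continuous by Lemma~\ref{lem:trans}(ii), and closed by Lemma~\ref{lem:trans}(i).

For (iii), we claim that $(a^j)_{j<\omega}$ is indiscernible in $T^\fP$ if and only if it has a lift $(\bar a^j)_{j<\omega}$ that is indiscernible in the upper index. Right to left follows from (ii). For the other direction, start with any lift. All its increasing $n$-tuples lie in the closed set of lifts of $a^{<n}$. Extracting in the upper index preserves this for every $n$, so the result is still a lift. The claim and Lemma~\ref{lem:trans}(i) give thickness.

Similarly, $a\equiv b$ in $T^\fP$ if and only if $ab$ has a lift satisfying $\exists\bar z\,[r(\bar x,\bar z)\wedge\bar z\equiv\bar y]$. This is a partial type when $T$ is semi-Hausdorff. Lastly, the image of a compact Hausdorff space under a continuous closed map is Hausdorff.
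\end{proof}

\section{Independence in $T^\fP$}

We work in a universal domain of $T^\fP$, which is a lovely pair by Theorem~\ref{thm:main}.

\subsection{NSOP$_1$}

The argument here is the transfer along a description, which \cite{Bthick,Ben} use for simplicity.

\begin{thm}\label{thm:nsop}
$T^\fP$ is \NSOP.
\end{thm}
\begin{proof}
Suppose that $\phi(x,y)$, $\chi(y,y')$ and $(a_\eta)$ witness SOP$_1$ in $T^\fP$. Take a lift $(\bar a_\eta)$ of the whole tree. By Lemma~\ref{lem:extend}, $\tilde\phi$ is consistent along each branch of $(\bar a_\eta)$. Also $\tilde\chi(\bar a_{\eta1},\bar a_\nu)$ holds whenever $\nu$ extends $\eta0$.

The partial type $\tilde\chi(\bar y,\bar y')\cup\tilde\phi(\bar x,\bar y)\cup\tilde\phi(\bar x,\bar y')$ is inconsistent. Otherwise, by extraction, it has a realisation with $\bar x\bar y\bar y'$ indiscernible. That would be a lift of a realisation of $\chi(y,y')\wedge\phi(x,y)\wedge\phi(x,y')$. By compactness, finite conjunctions from $\tilde\phi$ and $\tilde\chi$ already give the inconsistency. These witness SOP$_1$ in $T$.
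\end{proof}

\subsection{Kim-independence}

Let $\ind\nolimits^\fP$ denote Kim-independence in $T^\fP$, and let $M$ be any model of $T^\fP$. Fix a lift $\bar M$ of an enumeration of $M$. It induces a lift $\bar m$ of each tuple $m$ from $M$. Since $\bar M$ need not be a model of $T$, fix also a model $N\supseteq\bar M$ of $T$.

\begin{dfn}
A \emph{limit lift} of a tuple $c$ is a sequence $\bar c$ such that $\bar M\bar c$ is a lift of $Mc$, and $\bar c$ is a limit over $N$ of the set $X=\{\bar m:m\in M^{|c|}\}$.
\end{dfn}

Limit lifts exist. Indeed, each formula $\phi(x,M)$ of $\tp(c/M)$ is realised by some $m$ in $M$. The sequence $\bar m$ satisfies $\tilde\phi(\bar x,\bar M)$, the indiscernibility of $\bar M\bar x$, and all formulas over $N$ that hold on $X$. So compactness applies.

\begin{thm}\label{thm:ind}
Let $\bar c$ be any limit lift of $c$. For every tuple $b$, the following are equivalent:
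\begin{enumerate}
\item $b\ind\nolimits^\fP_M c$.
\item There is $\bar b$ such that $\bar M\bar b\bar c$ is a lift of $Mbc$ and $\bar b\ind_N\bar c$ in $T$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem:lim}(iv) gives a Morley sequence $(\bar c^j)_{j<\omega}$ over $N$ with $\bar c^0=\bar c$, in which each $\bar c^j$ is a limit of $X$ over $N\bar c^{<j}$. By induction on $j$, the sequence $\bar M\bar c^0\cdots\bar c^j$ is indiscernible in the lower index. Indeed, this is a type-definable condition on $\bar c^j$ which holds on $X$. By Proposition~\ref{prp:lovely}(iii), $\bar M\bar c^{<\omega}$ is therefore a lift of $Mc^{<\omega}$ for some tuples $c^j$ with $c^0=c$.

The sequence $(c^j)$ is $M$-indiscernible, because $(\bar c^j)$ is $\bar M$-indiscernible. If a formula $\phi(x,M,c^{<j})$ holds of all tuples from $M$, then $\tilde\phi(\bar x,\bar M,\bar c^{<j})$ holds on $X$, and hence of $\bar c^j$. Thus $c^j$ is a limit of $M^{|c|}$ over $Mc^{<j}$. As $T^\fP$ is thick and \NSOP, Lemma~\ref{lem:lim}(iii) applies to it, and shows that $(c^j)$ is a Morley sequence over $M$.

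Let $p(x,y)=\tp(b,c/M)$. Let $\tilde p(\bar x,\bar y)$ be the partial type over $\bar M$ saying that $\bar M\bar x\bar y$ is a lift of $Mbc$. By Lemma~\ref{lem:kim} in $T^\fP$, (i) says that $p$ is consistent along $(c^j)$. By the same lemma in $T$, (ii) says that $\tilde p$ is consistent along $(\bar c^j)$.

The first of these implies the second, by Lemma~\ref{lem:extend}. Conversely, let $\bar b$ realise $\bigcup_j\tilde p(\bar x,\bar c^j)$. The sequence $\bar M\bar c^{<\omega}$ and all the sequences $\bar M\bar b\bar c^j$ are indiscernible. By extraction we may assume that $\bar M\bar b\bar c^{<\omega}$ is indiscernible, without changing their types. It is then a lift of $Mb'c^{<\omega}$ for some $b'$, and $b'$ realises $\bigcup_jp(x,c^j)$.
\end{proof}

\subsection{The simple case}

Assume that $T$ is thick and simple. Then it is \NSOP, and Kim-independence over models is non-dividing \cite{DK}. Every indiscernible sequence $\bar a$ is Morley over some model $P$. Its Morley class is $\mcl(a_0/P)$ both in our sense and in that of \cite{Ben}. So the two constructions have the same types and the same predicates $R_\psi$, and they give the same cat. Comparing Theorem~\ref{thm:main}(i) with Fact~\ref{fct:ben}, we see that they also have the same $\kappa$-lovely pairs.

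In Theorem~\ref{thm:ind} we now have $\bar c\ind_{\bar M}N$, by Lemma~\ref{lem:lim}(iii). By transitivity, extension and base monotonicity, one may therefore replace $N$ with $\bar M$ in condition (ii). This is the characterisation of independence in \cite{Ben}, restricted to bases that are models. There it does not matter which lift of $Mbc$ is used. In general it does:

\begin{exm}\label{exm:f}
Let $T$ be the model completion of the empty theory of a binary function $f$. By \cite[Section~3]{KrR} it eliminates quantifiers and is \NSOP{} but not simple. Moreover $a\ind_M b$ if and only if $\langle Ma\rangle\cap\langle Mb\rangle=M$, where brackets denote generated substructures.

The type of a tuple $a$ in $T^\fP$ is determined by the isomorphism type of $(\langle a\rangle,\langle a\rangle\cap P)$. Indeed, let $(A,P)$ and $(B,Q)$ be pairs, where $A$ and $B$ are substructures with $A\cap B=\langle a\rangle$ and $\langle a\rangle\cap P=\langle a\rangle\cap Q$. Extend $P\cup Q$ to a model $N$ by adding new elements only, and complete $f$ arbitrarily on $A\cup B\cup N$. This gives a common free extension. Thus the class of an indiscernible sequence $\bar a$ is determined by $\langle a_0\rangle$ and the set of terms that are constant along $\bar a$.

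Let $M$, $\bar M$ and $N$ be as in Theorem~\ref{thm:ind}, and let $\bar c$ be a limit lift of an element $c\notin M$. Then $c_0\notin N$, since otherwise the formula $x_0\ne c_0$ would be over $N$ and hold on $X$. Let $e$ be an element that is constant along $\bar M$. Adjoin distinct new elements $b_i$ to $\langle N\bar c\rangle$, and let $f$ take the value $e$ whenever an argument is new. Then $\bar M\bar b\bar c$ is a lift of $Mbc$ for some $b$. Also $\bar b\ind_N\bar c$, so $b\ind\nolimits^\fP_M c$. Define $\bar b'$ in the same way, except that $f(b_i',b_j')=c_i$ for $i\ne j$. By the previous paragraph $\bar M\bar b'\bar c$ is another lift of $Mbc$. But $\bar b'\ind_N\bar c$ fails.

The same theory explains the last clause of Definition~\ref{dfn:lovely}. Let $Q\subsetneq N\subsetneq N^+$ be models, with $n\in N\smallsetminus Q$ and $n^+\in N^+\smallsetminus N$. Choose $a\notin Q$ such that $\langle Qa\rangle\cap N^+=Q$ and $f(a,n)=n^+$. Embed $(N^+a,N^+)$ freely in a sufficiently lovely pair. Then $a\ind_Q P$ and $Q\subseteq N\subseteq P$, but $a\ind_N P$ fails.
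\end{exm}

\section{The necessity of NSOP$_1$}\label{sec:sharp}

Both in \cite{Ben} and here, the types of $T^\fP$ are equivalence classes of indiscernible sequences, and $P$ consists of the constant sequences. For first order theories, no construction of this form goes beyond \NSOP.

\begin{prp}\label{prp:sharp}
A complete first order theory $T$ is \NSOP{} if and only if there is an equivalence relation $\approx$ on indiscernible sequences of finite tuples such that:
\begin{enumerate}
\item Morley sequences of two global coheirs of the same type over a model are equivalent.
\item If $\bar a\approx\bar b$, then $a_0\equiv b_0$, and the same coordinates are constant along both sequences.
\item If $\bar a\approx\bar b$ and $\bar a\bar c$ is indiscernible, then $\bar a\bar c\approx\bar b\bar d$ for some $\bar d$.
\end{enumerate}
\end{prp}
\begin{proof}
If $T$ is \NSOP, take $\sim$, and use Lemmas~\ref{lem:kim} and~\ref{lem:extend}.

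Conversely, let $\bar a\approx\bar b$ and $\varphi\in\cl(\bar a)$. Choose $e$ such that $\varphi(e,a_0)$ holds and $(a_ie)_i$ is indiscernible. By (iii) and (ii) there is $e'$ such that $\varphi(e',b_0)$ holds and $(b_ie')_i$ is indiscernible. So $\varphi\in\cl(\bar b)$. By (i), consistency of a formula along a coheir Morley sequence is therefore independent of the choice of the coheir. This is equivalent to \NSOP{} by \cite[Theorem~3.16]{KR}.
\end{proof}

For simple first order theories, \cite{BPV} determines when the lovely pairs are the saturated models of a first order theory. We have not treated the corresponding problem here.

\begin{qst}
For which first order \NSOP{} theories $T$ is $T^\fP$ first order?
\end{qst}

\end{document}
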